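\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[centering,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\hc}{\widehat{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
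\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{Int}

\title[A Short Proof of the Leafwise Band Width Estimate]{Positive Scalar Curvature on Foliations:\\ A Short Proof of the Leafwise Band Width Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~Chen's optimal width estimate for compact, spin, foliated bands of infinite vertical $\Ah$-cowaist. The sharp constant comes from an explicit conformal change along the leaves, and the mean curvature bound is absorbed by a divergence term in a collar. The theorem then follows from the ordinary Lichnerowicz formula and the Atiyah--Singer theorem on a closed manifold built from the Connes fibration. No boundary value problem and no leafwise Weitzenb\"ock formula is needed. The argument also covers spin foliations.
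\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Connes \cite{Con86} and Zhang \cite{Zha17} showed that the Lichnerowicz obstruction to positive scalar curvature persists when positivity is assumed only along the leaves of a foliation. Chen \cite{Che26} recently proved a sharp quantitative theorem of this kind, and our purpose is to give a simpler proof of it. The theorem originates in the following conjecture of Gromov.

\begin{conj}[{\cite[\S11.12]{Gro18}}]
Let $\alpha>0$. If a closed manifold $\Sigma$ of dimension $n-1\ge5$ carries no metric of positive scalar curvature, then the two ends of $\Sigma\times[-1,1]$ are at distance at most $\frac{2\pi}{\alpha n}$ in every metric of scalar curvature at least $\alpha^2n(n-1)$.
\end{conj}

The constant is dictated by the warped products $\di t^2+\cos^{4/n}(\frac{\alpha nt}{2})\,g_0$, $|t|<\frac{\pi}{\alpha n}$, over flat tori. For spin manifolds with nonzero Rosenberg index the conjecture was proved by Cecchini \cite{Cec20}. Cecchini and Zeidler \cite[Thm.~7.6]{CZ24} found a refinement involving the mean curvature of the boundary; see \cite{Shi25} for even dimensions and \cite{Rad23} for an approach by $\mu$-bubbles.

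To state the foliated version, call a manifold $W$ a \emph{band} if $\partial W$ is divided into two nonempty unions of components $\partial_-W$ and $\partial_+W$. A \emph{foliated band} is a band with an integrable subbundle $F\subseteq TW$ transverse to $\partial W$. Let $q=\rk F\ge2$ and let $g^F$ be a metric on $F$. We write $k^F$ for the scalar curvature of the leaves, and
\begin{equation}\label{meancurv}
H^F=-\frac1{q-1}\diver\nu\quad\text{on }\partial W
\end{equation}
for the mean curvature of their boundaries. Here $\nu$ is any unit section of $F$ extending the inward normal of the leaves, and the divergence is taken in the leaves. The \emph{leafwise width} $\wid_F(W)\in(0,\infty]$ is the infimum of the lengths of piecewise smooth curves that run from $\partial_-W$ to $\partial_+W$ inside a leaf. For a Hermitian bundle $E$ with Hermitian connection, $\|R^E_F\|_\infty$ is the supremum of the operator norms $|R^E(Z_1,Z_2)|$ over orthonormal pairs $Z_1,Z_2$ in $F$.

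\begin{defn}[{\cite[Def.~1.3]{Che26}}]\label{cowaist}
A compact, oriented, foliated band $(W,F)$ of odd dimension has \emph{infinite vertical $\Ah$-cowaist} if $\|R^E_F\|_\infty$ takes arbitrarily small values on the bundles $E\to W$ with
\begin{equation}\label{nonzero}
\big\langle\Ah(T\partial_-W)\ch(E),[\partial_-W]\big\rangle\ne0 .
\end{equation}
In even dimensions, the condition is imposed on $W\times\mathbb S^1$, foliated by the rank $q$ pullback of $F$. By compactness, the choice of $g^F$ plays no role.
\end{defn}

\begin{thm}[{Chen \cite[Thm.~1.4]{Che26}}]\label{main}
Suppose that the foliated band $(W,F)$ is compact, connected and spin, has infinite vertical $\Ah$-cowaist, and has $q=\rk F\ge2$. Let $\alpha>0$ and $-\frac{\pi}{\alpha q}<t_-<t_+<\frac{\pi}{\alpha q}$. Then every metric $g^F$ on $F$ with
\begin{equation}\label{hyp}
k^F\ge\alpha^2q(q-1),\qquad H^F|_{\partial_\pm W}\ge\mp\alpha\tan\Big(\frac{\alpha qt_\pm}{2}\Big)
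\end{equation}
satisfies $\wid_F(W)\le t_+-t_-$. Consequently, every Riemannian metric $g$ extending $g^F$ has $\dist_g(\partial_-W,\partial_+W)\le\wid_F(W)\le t_+-t_-$.
\end{thm}

\begin{cor}[{\cite[Cor.~1.5]{Che26}}]\label{cor}
For $(W,F)$ as above, the bound $k^F\ge\alpha^2q(q-1)$ alone implies $\wid_F(W)<\frac{2\pi}{\alpha q}$ and $\inf_{\partial_-W}H^F+\inf_{\partial_+W}H^F<0$.
\end{cor}

\subsection*{(I) What is simplified}

Like Chen, we work on the Connes fibration. The proofs differ in three places.

\emph{The sharp constant.} On an $n$-manifold the usual spinor estimate produces the factor $\frac n{n-1}$, whereas Theorem~\ref{main} requires $\frac q{q-1}$. Chen obtains it from a Weitzenb\"ock formula for the leafwise part of the Dirac operator, a leafwise Penrose operator, and adiabatic estimates for the resulting remainder and curvature terms \cite[\S4, App.~B]{Che26}. The sequel \cite{CS26} relies on the same formula. We replace all of this by one computation with functions on the leaves (Lemma~\ref{conformal}).

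\emph{The boundary.} Chen uses an elliptic boundary value problem, whose index is computed by a splitting theorem and a Callias-type index theorem \cite[\S3]{Che26}. Here the mean curvature enters only through the pointwise identity \eqref{collaridentity}, and the only elliptic operator lives on a closed manifold.

\emph{The adiabatic limit.} A single potential and a single cut-off function take care of both the boundary of the band and the noncompact fibers. They satisfy a strict pointwise inequality along the leaves before any transverse metric is chosen. The adiabatic limit is then a matter of continuity, and no rates of convergence are needed.

\subsection*{(II) What is borrowed}

The fibration is due to Connes \cite[\S5]{Con86}. From Zhang \cite[\S2]{Zha17} we take the deformation by a radial vertical field and the passage to a closed double, with the Dirac operator damped away from the region of interest; see also the rescaled operators of \cite{Cec20}. The unnormalized radial field used below appears in Su--Yi \cite{SY25}, and band potentials built from the model warping function appear in \cite{CZ24}. Lemmas~\ref{widthfunction}, \ref{radial} and \ref{adiabatic} are versions of known facts, which we attribute and prove where they occur.

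Our contribution is Section~\ref{s:leaf} and the way it is combined with the cut-off in Section~\ref{s:proof}. It has two antecedents. Conformal changes were used to sharpen Dirac estimates by Hijazi \cite{Hij86}; for the relation with weighted scalar curvature see \cite{BO22,LLS23}. The collar construction is a pointwise counterpart of the fact that local boundary conditions for Dirac operators arise as large mass limits \cite{ALMR19,MOP20}.

No result of these papers is assumed. Beyond elementary geometry and topology, the proof of Theorem~\ref{main} uses the three classical formulas \eqref{lich}--\eqref{thom} and the facts on nonpositive curvature recalled at the start of Section~\ref{s:fibration}.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{s:width} turns a lower bound on the leafwise width into a smooth function. Section~\ref{s:dirac} proves a Riemannian vanishing theorem. Section~\ref{s:leaf} contains the conformal change and the collar construction, and Section~\ref{s:connes} completes the proof of Theorem~\ref{main}. Section~\ref{s:spin} is a supplement on spin foliations.

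\section{Leafwise Width Functions}\label{s:width}

The following lemma combines the compactness argument of \cite{Ge93} and \cite[\S2]{Che26} with the smoothing in \cite[Lem.~7.2]{CZ24}.

\begin{lem}\label{widthfunction}
Let $(W,F)$ be a compact, connected, foliated band with a metric $g^F$, and let $0<\tau_+-\tau_-<\wid_F(W)$. There is a smooth function $w\colon W\to[\tau_-,\tau_+]$ such that $w=\tau_\pm$ near $\partial_\pm W$ and $\big|\di w|_F\big|<1$.
\end{lem}

\begin{proof}
Fix $l$ with $\tau_+-\tau_-<l<\wid_F(W)$. Choose a complement of $F$ with a metric $g^\perp$, and put $g_j=g^F\oplus j^2g^\perp$. We claim that $\dist_{g_j}(\partial_-W,\partial_+W)\ge l$ for some integer $j\geq 1$.

Otherwise there are curves $\gamma_j\colon[0,1]\to W$ from $\partial_-W$ to $\partial_+W$ that are $l$-Lipschitz for $g_j$, hence for $g_i$ whenever $i\le j$. By Arzel\`a--Ascoli, a subsequence converges uniformly to a curve $\gamma$ that is $l$-Lipschitz for every $g_i$. Thus $\dot\gamma\in F$ and $|\dot\gamma|\le l$ almost everywhere. In a foliation chart, the transverse coordinates of $\gamma$ are Lipschitz with zero derivative almost everywhere, so they are locally constant. Hence $\gamma$ lies in a leaf, and $\wid_F(W)\le l$, a contradiction.

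For such a $j$, choose $0<\lambda<1$ and $\delta>0$ with $\lambda l-\delta>\tau_+-\tau_-$. Truncate the function $\tau_--\delta+\lambda\dist_{g_j}(\cdot,\partial_-W)$ to the interval $[\tau_-,\tau_+]$. The result is $\lambda$-Lipschitz for $g_j$ and equals $\tau_\pm$ near $\partial_\pm W$. Mollifying it in charts and patching by a partition of unity gives $w$.
\end{proof}

\section{Deformed Dirac Operators and a Vanishing Theorem}\label{s:dirac}

This section contains all the analysis in the paper. Section~\ref{s:classical} recalls three classical formulas, from which Section~\ref{s:vanishing} derives a pointwise criterion for the vanishing of a characteristic number.

\medskip
\noindent\textbf{Notation Conventions.} All data are smooth and all connections preserve the metrics. For a section $s$ of a Euclidean bundle, $|\nabla s|_1$ is the sum of the singular values of $Z\mapsto\nabla_Zs$. This is a norm dominating the operator norm, and it equals $\sum_j|\nabla_{e_j}s|$ for a suitable orthonormal basis $\{e_j\}$. For a curvature form $R$, let $|R|$ be the maximum of the operator norms $|R(Z_1,Z_2)|$ over $|Z_1|,|Z_2|\le1$.

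Given a metric $g$ with scalar curvature $k_g$, a vector field $Y$ and a function $\chi\ge0$, we set
\begin{align}
P(g,Y)&=\tfrac14k_g+\diver Y-|Y|^2,\label{defP}\\
Q(g,Y,s,\chi)&=\chi^2P(g,Y)+|s|^2-\chi|\nabla s|_1-|s|\,|\di\chi|.\label{defQ}
\end{align}
When $g$ is a metric on a foliation and $Y$ is tangent to it, these expressions, and all derivatives and norms, are taken along the leaves.

\subsection{Classical Formulas}\label{s:classical}

Let $(M,G)$ be a closed spin manifold of even dimension, and let $\xi=\xi^+\oplus\xi^-$ be a graded Hermitian bundle with an even connection. Let $D$ be the Dirac operator on the graded tensor product $S(TM)\,\widehat\otimes\,\xi$. The Lichnerowicz formula and the Atiyah--Singer theorem \cite[II.8.17, III.13.10]{LM89} state that
\begin{gather}
D^2=\nabla^*\nabla+\tfrac14k_G+\cR^\xi,\qquad \cR^\xi=\sum_{i<j}c(e_i)c(e_j)R^\xi(e_i,e_j),\label{lich}\\
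\ind D^+=\big\langle\Ah(TM)(\ch\xi^+-\ch\xi^-),[M]\big\rangle.\label{AS}
\end{gather}
For a vector field $Y$, expand $\int_M|\nabla u+Y^\flat\otimes u|^2\ge0$ and integrate by parts. This gives $\int_M|\nabla u|^2\ge\int_M(\diver Y-|Y|^2)|u|^2$, so that
\begin{equation}\label{hardy}
\int_M|Du|^2\ge\int_M\big\langle(P(G,Y)+\cR^\xi)u,u\big\rangle .
\end{equation}

Next, let $V$ be a Euclidean spin bundle of positive even rank over a manifold $X$, with spinor bundle $S(V)=S^+(V)\oplus S^-(V)$. For $v\in V$, the endomorphism $\hc(v)=\sqrt{-1}\,c(v)$ is odd and self-adjoint, with square $|v|^2$. If $s\in\Gamma(V)$ has compact zero set, let $e(V,s)\in H^*_c(X;\mathbb Q)$ be the pullback of the Thom class by $s$. This class is invariant under homotopies whose zeros stay in a compact set. When $X$ is oriented and $s$ is transverse to zero, it is Poincar\'e dual to $s^{-1}(0)$. By \cite[III.\S12]{LM89}, the compactly supported $K$-class defined by $\hc(s)$ satisfies
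\begin{equation}\label{thom}
\ch\big[S^+(V),S^-(V);\hc(s)\big]=\pm\Ah(V)^{-1}e(V,s),
\end{equation}
where the sign depends only on $\rk V$.

\subsection{A Vanishing Theorem}\label{s:vanishing}

\begin{prop}\label{vanishing}
Let $(X,G)$ be an even-dimensional spin manifold without boundary, possibly incomplete. Let $V$ be as above and let $E$ be a Hermitian bundle, both with connections. There is a constant $C_0>0$, depending only on $\dim X$ and $\rk V$, with the following property. Suppose that a vector field $Y$, a section $s\in\Gamma(V)$ and a compactly supported function $\chi\ge0$ satisfy
\begin{equation}\label{criterion}
Q(G,Y,s,\chi)>C_0\,\chi^2\big(|R^V|+|R^E|\big)\quad\text{on }X.
\end{equation}
Then $s^{-1}(0)$ is compact and
\begin{equation}\label{number}
\big\langle\Ah(TX)\Ah(V)^{-1}\ch(E)\,e(V,s),[X]\big\rangle=0 .
\end{equation}
\end{prop}

\begin{proof}
By the formula for $\cR$ in \eqref{lich}, we have $|\cR^{S(V)\otimes E}|\le C_0(|R^V|+|R^E|)$ with $C_0$ depending only on $\dim X$ and $\rk V$. Outside $K=\supp\chi$, condition \eqref{criterion} says that $s\ne0$.

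\textbf{Step 1:} We pass to a closed manifold. Let $\Omega\subseteq X$ be a compact smooth domain containing $K$ in its interior, and let $M$ be its double, which is spin. Choose a Hermitian bundle $\eta\to\Omega$ with connection such that $(S^-(V)\otimes E)\oplus\eta$ is trivial. For a constant $T>0$, put
\begin{equation}\label{xi}
\xi^\pm=(S^\pm(V)\otimes E)\oplus\eta,\qquad \Phi^+=\hc(s)\oplus T\,\mathrm{Id}_\eta\colon\xi^+\to\xi^-.
\end{equation}
Over $\Omega\setminus K$, the map $\Phi^+$ identifies $\xi^+$ with the trivial bundle $\xi^-$. So both bundles extend trivially to $M$, and $\Phi^+$ extends to a map that is invertible outside $K$. Extend $G$, $Y$ and the Hermitian metrics and connections arbitrarily from a neighborhood of $K$ to $M$. The class $[\xi^+]-[\xi^-]$ is the extension by zero of $[S^+(V),S^-(V);\hc(s)]\otimes E$. By \eqref{AS} and \eqref{thom}, the left-hand side of \eqref{number} is therefore $\pm\ind D^+$.

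\textbf{Step 2:} We show that this index vanishes. On $S(TM)\,\widehat\otimes\,\xi$, the odd self-adjoint endomorphism $\Phi=\Phi^++(\Phi^+)^*$ anticommutes with Clifford multiplication. For a function $f$ on $M$, define the self-adjoint endomorphism
\[
\cA(f)=f^2\big(P(G,Y)+\cR^\xi\big)+\Phi^2+f\sum_jc(e_j)(\nabla_{e_j}\Phi)-c(\di f)\Phi .
\]
If $f>0$, then squaring $\cB=D+f^{-1}\Phi$ and applying \eqref{hardy} gives
\begin{equation}\label{square}
\int_M|\cB u|^2\ge\int_Mf^{-2}\langle\cA(f)u,u\rangle .
\end{equation}
We claim that $\cA(\chi)$ is positive definite everywhere when $T$ is large. Outside $K$ it equals $\Phi^2>0$. Over $K$ it preserves the two summands in \eqref{xi}. On the first, $\Phi^2=|s|^2$ and $\nabla\Phi=\hc(\nabla s)$, so it is positive by \eqref{criterion}. On the second, $\Phi^2=T^2$ and $\nabla\Phi=0$, so it is at least $T^2-C(1+T)$ with $C$ independent of $T$. This proves the claim.

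Since $M$ is compact, $\cA(\chi+\delta)$ is still positive definite for small $\delta>0$. For $f=\chi+\delta$, inequality \eqref{square} gives $\ker\cB=0$. Hence $\ind D^+=\ind\cB^+=0$.
\end{proof}

\section{A Pointwise Inequality on Wide Foliated Bands}\label{s:leaf}

Throughout this section, $(W,F)$ is a compact, connected, foliated band with $q\ge2$ that satisfies \eqref{hyp} and has $\wid_F(W)>t_+-t_-$. Section~\ref{s:conformal} uses the scalar curvature bound, and Section~\ref{s:collar} moves the boundary inequality into the interior. All computations take place in the leaves.

\subsection{A Conformal Change along the Leaves}\label{s:conformal}

\begin{lem}\label{conformal}
There exist a metric $g$ on $F$, a field $Y_0\in\Gamma(F)$ vanishing near $\partial W$, and a function $h_0$ locally constant near $\partial W$, such that
\begin{align}
U_0:=P(g,Y_0)+h_0^2-|\di h_0|_g&>0\quad\text{on }W,\label{interior}\\
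(q-1)H_g\pm2h_0&>0\quad\text{on }\partial_\pm W,\label{boundary}
\end{align}
where $H_g$ is the mean curvature \eqref{meancurv} of $g$.
\end{lem}

\begin{proof}
On $(-\frac\pi{\alpha q},\frac\pi{\alpha q})$, the function $\varphi(t)=\cos^{2/q}(\frac{\alpha qt}2)$ satisfies
\begin{equation}\label{ode}
\frac{\varphi'}{\varphi}=-\alpha\tan\Big(\frac{\alpha qt}2\Big),\qquad
-2\varphi\varphi''=q\alpha^2\varphi^2+(q-2)(\varphi')^2>0 .
\end{equation}
Choose $\tau_-<t_-$ and $\tau_+>t_+$ in this interval with $\tau_+-\tau_-<\wid_F(W)$, and take $w$ from Lemma~\ref{widthfunction}. In this proof, operators and norms without a subscript refer to $g^F$, and $\Delta=\diver\grad$. Put $v=\varphi(w)$ and
\begin{equation}\label{choice}
g=v^{-2}g^F,\qquad Y_0=-\frac{q-1}2\,v\grad v,\qquad h_0=-\frac{q-1}2\,\varphi'(w).
\end{equation}
The usual formulas for a conformal change give
\begin{align*}
k_g&=v^2k^F+2(q-1)v\Delta v-q(q-1)|\di v|^2,\\
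\diver_gY_0&=v^q\diver(v^{-q}Y_0)=-\tfrac{q-1}2\,v\Delta v+\tfrac{(q-1)^2}2|\di v|^2,\\
|Y_0|_g^2&=\tfrac{(q-1)^2}4|\di v|^2 .
\end{align*}
The Laplacians cancel in \eqref{defP}, leaving $P(g,Y_0)=\frac14v^2k^F-\frac{q-1}4|\di v|^2$. Moreover $|\di h_0|_g=v|\di h_0|=-\frac{q-1}2\varphi\varphi''|\di w|$, where $\varphi$ and its derivatives are evaluated at $w$. By \eqref{hyp}, \eqref{ode} and $|\di w|<1$,
\begin{align*}
U_0&=\frac{\varphi^2k^F}4+\frac{q-1}4\Big\{\big(q-1-|\di w|^2\big)(\varphi')^2+2\varphi\varphi''|\di w|\Big\}\\
&>\frac{q-1}4\Big\{q\alpha^2\varphi^2+(q-2)(\varphi')^2+2\varphi\varphi''\Big\}=0 .
\end{align*}
Near $\partial_\pm W$ we have $w=\tau_\pm$. So there $Y_0=0$, $h_0$ is constant, and $H_g=\varphi(\tau_\pm)H^F$. Therefore
\[
(q-1)H_g\pm2h_0=(q-1)\,\varphi(\tau_\pm)\Big\{H^F\pm\alpha\tan\Big(\frac{\alpha q\tau_\pm}2\Big)\Big\},
\]
which is positive by \eqref{hyp}, because $\tau_-<t_-$ and $\tau_+>t_+$.
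\end{proof}

\subsection{Absorbing the Mean Curvature in a Collar}\label{s:collar}

From now on $F$ carries the metric $g$ of Lemma~\ref{conformal}. Inequality \eqref{boundary} allows us to make the potential arbitrarily large at the boundary without losing \eqref{interior}.

\begin{prop}\label{collar}
There are constants $0<\kappa\le1$ and $C>0$ such that, for every sufficiently large $\Lambda$, some $Y\in\Gamma(F)$ and $h\in C^\infty(W)$ satisfy
\begin{equation}\label{leafineq}
P(g,Y)+h^2-|\di h|\ge3\kappa(1+|h|),\qquad|\di h|\le C\Lambda,\qquad\pm h|_{\partial_\pm W}>\frac\Lambda2 .
\end{equation}
\end{prop}

\begin{proof}
Let $r\ge0$ be a defining function of $\partial W$. As $F$ is transverse to $\partial W$, the leafwise unit field $\nu=\grad r/|\grad r|$ is defined near $\partial W$, and it extends the inward normal. By \eqref{meancurv} and Lemma~\ref{conformal}, there are $r_0,b>0$ such that $U_0\ge b$ on $W$ and $\{r\le r_0\}$ is a disjoint union of collars $W_\pm$ of $\partial_\pm W$ on which
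\[
Y_0=0,\qquad\di h_0=0,\qquad\pm2h_0-\diver\nu\ge b .
\]
Let $\psi$ be a nonincreasing function of $r$ that equals $1$ at $r=0$ and vanishes for $r\ge r_0/2$. Define
\[
Y=-\Lambda\psi\nu,\qquad h=h_0\pm\Lambda\psi\qquad\text{on }W_\pm,
\]
and $(Y,h)=(Y_0,h_0)$ elsewhere. Since $\nu(\psi)=-|\di\psi|$, we have on $W_\pm$
\[
\diver Y-|\di h|=-\Lambda\psi\diver\nu,\qquad h^2-|Y|^2=h_0^2\pm2\Lambda\psi h_0 .
\]
Adding these and $k_g/4$, we obtain
\begin{equation}\label{collaridentity}
P(g,Y)+h^2-|\di h|=U_0+\Lambda\psi\,(\pm2h_0-\diver\nu).
\end{equation}
So the left-hand side is at least $b(1+\Lambda\psi)$ on all of $W$. Since $|h|\le\max|h_0|+\Lambda\psi$, the first inequality in \eqref{leafineq} holds with $\kappa$ independent of $\Lambda$. The other two hold with $C=\max|\di\psi|$ as soon as $\Lambda>2\max|h_0|$.
\end{proof}

\section{The Connes Fibration and the Width Estimate}\label{s:connes}

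Section~\ref{s:fibration} constructs the Connes fibration and proves the two properties of it that we need. Section~\ref{s:proof} then deduces Theorem~\ref{main} from Propositions~\ref{vanishing} and~\ref{collar}.

\subsection{The Connes Fibration in Coordinates}\label{s:fibration}

Let $(W,F)$ be a compact foliated band with a metric $g$ on $F$. Put $N=TW/F$ and $a=\rk N$. Let $\cP$ be the cone of inner products on $\R^a$ (a point if $a=0$), with the $\mathrm{GL}(a,\R)$-invariant metric $\operatorname{tr}(z^{-1}\di z\,z^{-1}\di z)$. It is complete, simply connected and nonpositively curved \cite[II.10]{BH99}, and hence so is
\[
\cH=\cP^4\times\R .
\]
On such a manifold, $\exp_z\colon T_z\cH\to\cH$ is a diffeomorphism with $1$-Lipschitz inverse \cite[I.\S13]{Hel78}, and $\exp_z^{-1}(z')$ is smooth in $(z,z')$.

Let $\pi\colon\cW\to W$ be the bundle with fiber $\cH$ whose points consist of four inner products on a fiber of $N$ and a real number. It is an open subset of the vector bundle $(\mathrm{Sym}^2N^*)^{\oplus4}\oplus\R$, so its vertical tangent bundle is
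\begin{equation}\label{vertical}
\cV=\pi^*(\mathrm{Sym}^2N^*)^{\oplus4}\oplus\R .
\end{equation}
A sum of four copies of a real bundle has $w_1=w_2=0$, so $\cV$ is spin and of odd rank. (Four copies are used for the same reason in \cite{SY25,Che26}. The factor $\R$ only adjusts the parity.)

A foliation chart $(x,y)$ of $W$, with plaques $y=\mathrm{const}$, gives coordinates $(x,y,z)$ on $\cW$, with $z\in\cH$. The coordinate changes are locally of the form
\begin{equation}\label{transition}
(x,y,z)\longmapsto\big(x'(x,y),\,y'(y),\,J(y)z\big),
\end{equation}
where $J(y)$ is the isometry of $\cH$ induced by $\partial y'/\partial y$. Since $y'$ and $J$ do not depend on $x$, the fields $\partial/\partial x^i$ span a well-defined integrable subbundle $\cF\cong\pi^*F$. We lift $g$, functions on $W$ and sections of $F$ to $(\cW,\cF)$ without changing notation.

The metric of $\cH$ induces a metric $g^\cV$ on $\cV$. In each chart, pull back the Levi-Civita connection of $\cH$ to $\cV$, and patch these connections by a partition of unity. Along $\cF$ they all agree with differentiation in $x$, by \eqref{transition}. The resulting connection thus satisfies
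\begin{equation}\label{flat}
\nabla_{\partial/\partial x^i}=\partial/\partial x^i,\qquad R^\cV|_{\cF\times\cF}=0 .
\end{equation}

Choose a section $\iota\colon W\to\cW$, and define $\sigma\in\Gamma(\cV)$ by
\[
\sigma(x,y,z)=-\exp_z^{-1}\big(\iota(x,y)\big).
\]
The function $|\sigma|$ is the fiberwise distance to $\iota(W)$, so it is proper. The section $\sigma$ vanishes exactly on $\iota(W)$, where its vertical derivative is the identity.

\begin{lem}[cf.\ {\cite[Lem.~2.1]{Zha17}, \cite{SY25}}]\label{radial}
The derivative of $\sigma$ along $\cF$ is bounded on $\cW$.
\end{lem}

\begin{proof}
By \eqref{flat} and the Lipschitz property of $\exp_z^{-1}$, we have $|\nabla_{\partial/\partial x^i}\sigma|\le|\partial\iota/\partial x^i|$. The right-hand side does not depend on $z$, and $W$ is compact.
\end{proof}

Choose a complement $\cN$ of $\cF\oplus\cV$ in $T\cW$. Then $\cN\cong\pi^*N$, and the first component $z_1$ of $z$ defines a metric $g^\cN$ on it. For $\eps>0$, let
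\[
G_\eps=g\oplus\eps^{-2}g^\cV\oplus\eps^{-4}g^\cN\quad\text{on }T\cW=\cF\oplus\cV\oplus\cN .
\]
The limit of the scalar curvature in the next lemma is known; see \cite[\S1$\frac78$]{Gro96} and \cite[\S1.2]{Zha17}.

\begin{lem}\label{adiabatic}
As $\eps\to0$, the following hold uniformly on compact subsets of $\inter\cW$.
\begin{enumerate}
\item For $Y\in\Gamma(F)$, we have $P(G_\eps,Y)\to P(g,Y)$.
\item For a fixed function $\chi$, section $s$ and curvature form $R$, the $G_\eps$-norms $|\di\chi|$, $|\nabla s|_1$ and $|R|$ converge to the $g$-norms of the restrictions to $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $1\oplus\eps\oplus\eps^2$ is an isometry from $(T\cW,G_1)$ to $(T\cW,G_\eps)$, and it converges to the projection onto $\cF$. This proves (2).

For (1), regard metrics as quadratic forms. In a chart there are matrix functions $A,B$ of $(x,y,z)$, describing $\cN$, such that
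\begin{equation}\label{coordinates}
G_\eps=g_{x,y}(\di x+A\,\di y)+\eps^{-2}g^\cH_z(\di z+B\,\di y)+\eps^{-4}z_1(\di y).
\end{equation}
Given $(y_0,z_0)$, substitute $y=y_0+\eps^2\bar y$ and $z=z_0+\eps\bar z$. In the coordinates $(x,\bar y,\bar z)$,
\[
G_\eps=g_{x,y}(\di x+\eps^2A\,\di\bar y)+g^\cH_z(\di\bar z+\eps B\,\di\bar y)+z_1(\di\bar y).
\]
These coefficients are smooth in $(x,\bar y,\bar z,y_0,z_0,\eps)$ up to and including $\eps=0$. At $\eps=0$ they define the Riemannian product of the plaque $y=y_0$ with a Euclidean space. Evaluating the scalar curvature at $\bar y=0$, $\bar z=0$, we get $k_{G_\eps}\to k_g$ locally uniformly.

Finally, by \eqref{coordinates}, the volume density of $G_\eps$ is $\sqrt{\det g_{x,y}}$ times a factor independent of $x$. So the divergence of $Y=\sum_iY^i(x,y)\,\partial/\partial x^i$ for $G_\eps$ equals its leafwise divergence. Its length is also unchanged.
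\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Passing to $W\times\mathbb S^1$ changes neither \eqref{hyp} nor the leafwise width, so by Definition~\ref{cowaist} we may assume that $\dim W$ is odd. Assume for a contradiction that $\wid_F(W)>t_+-t_-$, and take $g$, $\kappa$ and $C$ from Section~\ref{s:leaf}. Put
\[
X=\inter\cW,\qquad V=\R\oplus\cV,
\]
with the trivial connection on the new summand. By \eqref{vertical} and $T\cW\cong\pi^*TW\oplus\cV$, both $X$ and $V$ are spin, $\dim X$ and $\rk V$ are even, and
\begin{equation}\label{ahat}
\Ah(TX)\Ah(V)^{-1}=\pi^*\Ah(TW).
\end{equation}
We will choose $\lambda$, $\Lambda$, $E$ and $\eps$, in this order, so that Proposition~\ref{vanishing} applies.

\textbf{Step 1:} We make $Q$ positive along the leaves. All derivatives in this step are taken along $\cF$. By Lemma~\ref{radial}, fix $\lambda>0$ with $\lambda|\nabla\sigma|_1\le\kappa$. For large $\Lambda\ge1$, take $Y$ and $h$ from Proposition~\ref{collar}, and set
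\[
s=(h,\lambda\sigma)\in\Gamma(V).
\]
Then $|\nabla s|_1\le|\di h|+\kappa$ and $|\lambda\sigma|^2\ge\kappa(|\lambda\sigma|-1)$. With $C_1=C+1$, \eqref{leafineq} therefore gives
\begin{equation}\label{U}
U:=P(g,Y)+|s|^2-|\nabla s|_1\ge\kappa(1+|s|),\qquad|\nabla s|_1\le C_1\Lambda .
\end{equation}
Fix a smooth function $\theta_0\colon\R\to[0,1]$ with $|\theta_0'|\le5$ that vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Define the smooth functions
\[
\theta=\theta_0\big(|s|/\Lambda\big),\qquad\chi=1-\theta^2 .
\]
The support $K$ of $\chi$ lies in $\{|s|\le\Lambda/2\}$. It is a compact subset of $X$, because $|\sigma|$ is proper and $|h|>\Lambda/2$ on $\partial W$. By \eqref{U} we have $|\di\chi|\le10C_1\theta$, and by \eqref{defQ},
\[
Q:=Q(g,Y,s,\chi)=\chi^2U+(1-\chi^2)|s|^2-\chi(1-\chi)|\nabla s|_1-|s|\,|\di\chi| .
\]
Where $\theta=0$, this reads $Q=U>0$. Where $\theta>0$, we have $|s|>\Lambda/4$, and hence $|\nabla s|_1\le4C_1|s|$. Using $\chi^2\ge1-2\theta^2$ and $\chi(1-\chi)\le\theta^2\le1-\chi^2$, we find there
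\[
\frac Q{|s|}\ge\kappa-10C_1\theta+\Big(\frac\Lambda4-4C_1-2\kappa\Big)\theta^2 .
\]
Since $\kappa$ and $C_1$ do not depend on $\Lambda$, this quadratic polynomial in $\theta$ is everywhere positive once $\Lambda$ is large. Fix such a $\Lambda$. Then $Q>0$ on $X$.

\textbf{Step 2:} We pass to a Riemannian metric. Let $C_0$ be the constant of Proposition~\ref{vanishing}. By Definition~\ref{cowaist}, there is a bundle $E\to W$ satisfying \eqref{nonzero} and
\begin{equation}\label{small}
C_0\|R^E_F\|_\infty<\min_KQ,
\end{equation}
where the norm is taken with respect to $g$. By Lemma~\ref{adiabatic} and \eqref{flat}, for small $\eps$ we have
\[
Q(G_\eps,Y,s,\chi)>C_0\,\chi^2\big(|R^V|_{G_\eps}+|R^{\pi^*E}|_{G_\eps}\big)
\]
on $K$. Outside $K$ this inequality reads $|s|^2>0$, which is also true. So Proposition~\ref{vanishing} and \eqref{ahat} give
\begin{equation}\label{zero}
\big\langle\pi^*\big(\Ah(TW)\ch(E)\big)\,e(V,s),[X]\big\rangle=0 .
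\end{equation}

\textbf{Step 3:} We identify this number. Let $\Sigma\subset\inter W$ be a parallel copy of $\partial_-W$ in a collar. Choose a function $h_1$ on $W$ that vanishes transversally on $\Sigma$, is negative on the side containing $\partial_-W$, and is positive on the other side. The functions $h$ and $h_1$ have the same sign on $\partial W$. So the zeros of the linear homotopy from $s$ to $s_1=(h_1,\lambda\sigma)$ stay in a compact subset of $\iota(\inter W)$, and $e(V,s)=e(V,s_1)$.

The zero set of $s_1$ is $\iota(\Sigma)$. Along it, the derivative of $s_1$ on $T\iota(W)\oplus\cV$ is $\di h_1\oplus\lambda\,\mathrm{Id}$. Thus $e(V,s)$ is Poincar\'e dual to $\iota(\Sigma)$, oriented as $\partial_-W$ up to an overall sign. Now \eqref{zero} becomes
\begin{equation}\label{final}
\big\langle\Ah(T\partial_-W)\ch(E),[\partial_-W]\big\rangle=0,
\end{equation}
contrary to \eqref{nonzero}. Hence $\wid_F(W)\le t_+-t_-$. The last assertion of the theorem holds because a leafwise curve has the same length for $g^F$ and for any extension of it.
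\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $H^F$ is bounded, \eqref{hyp} holds for $t_\pm$ close to $\pm\frac\pi{\alpha q}$, which gives the first inequality. If the second fails, define $t_-$ by $\alpha\tan(\frac{\alpha qt_-}2)=\inf_{\partial_-W}H^F$. Then \eqref{hyp} holds for every $t_+\in(t_-,\frac\pi{\alpha q})$, forcing $\wid_F(W)=0$, which is impossible.
\end{proof}

\section{Sphere Bundles and Spin Foliations}\label{s:spin}

Using sub-Dirac operators, Chen also proves a version of Theorem~\ref{main} in which $F$, rather than $W$, is spin \cite[Thm.~6.4]{Che26}. Its cowaist hypothesis is the one below, with a particular $j\in\{0,1,2\}$. We recover this version by applying the preceding proof to a sphere bundle over $W$.

\begin{thm}\label{spinF}
Let $(W,F)$ be a compact, connected, oriented, foliated band with $F$ spin and $q\ge2$. Suppose that, for some $j\ge0$, the band $W\times\mathbb T^j$ with the rank $q$ pullback of $F$ is odd-dimensional and has infinite vertical $\Ah$-cowaist. Then the conclusions of Theorem~\ref{main} and Corollary~\ref{cor} hold.
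\end{thm}

\begin{proof}
We may take $j=0$. Assume \eqref{hyp} and $\wid_F(W)>t_+-t_-$. Choose $m\ge1$ with $2m+1\ge a$. Let $p\colon W'\to W$ be the $\mathbb S^{2m}$-bundle of rays in $N\oplus\R^{2m+1-a}$, and let $L$ be its vertical tangent bundle. The bundles $N$ and $L$ are oriented, and $TW'$ is stably isomorphic to $p^*(F\oplus N\oplus N)$. So $W'$ is an odd-dimensional spin band.

As in \eqref{transition}, the coordinate changes of $W'$ act on the sphere independently of $x$. Hence $F$ lifts to a foliation $F'$ of rank $q$, and the transition matrices of $L$ are locally constant along its leaves. The lifted metric satisfies \eqref{hyp}, and $\wid_{F'}(W')\ge\wid_F(W)$.

Form the Connes fibration of $(W',F')$, adding to each fiber four copies of the space of inner products on the corresponding fiber of $L$. The coordinate changes still have the form \eqref{transition}, and $\cV$ is still spin of odd rank, so Section~\ref{s:fibration} applies unchanged. The bundle $\pi^*L$ now has a tautological metric that does not depend on $x$. As in \eqref{flat}, it has a Euclidean connection that is flat along the leaves. The same is true of the bundle $L_\rho$ associated with any unitary representation $\rho$ of $\mathrm{SO}(2m)$.

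Carry out Step~1 of Section~\ref{s:proof} for $W'$, and choose $E\to W$ satisfying \eqref{nonzero} and \eqref{small}. Tensoring with $L_\rho$ does not change the leafwise curvature norm. So Steps~2 and~3 apply to $\pi^*p^*E\otimes L_\rho$, with $\eps$ depending on $\rho$, and \eqref{final} becomes
\begin{equation}\label{twisted}
\big\langle p^*\big(\Ah(T\partial_-W)\ch(E)\big)\,\Ah(L)\ch(\iota^*L_\rho),[\partial_-W']\big\rangle=0\quad\text{for all }\rho .
\end{equation}

The classes $\ch(\iota^*L_\rho)$ span all rational characteristic classes of $L$. Indeed, a Weyl-invariant power series in the formal roots $x_1,\dots,x_m$ agrees up to any given degree with a rational polynomial in $e^{x_1},\dots,e^{x_m}$. The Weyl average of that polynomial has the same property and is a rational combination of characters. We may therefore replace $\ch(\iota^*L_\rho)$ in \eqref{twisted} by $\Ah(L)^{-1}e(L)$. The Euler class $e(L)$ integrates to $2$ over each fiber, so we obtain $2\langle\Ah(T\partial_-W)\ch(E),[\partial_-W]\rangle=0$, contrary to \eqref{nonzero}. The corollary follows as before.
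\end{proof}

\end{document}
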